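# Two-sided Lipschitz stability for the inverse optical tomography problem without definiteness or analyticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of the diffusion coefficient $\sigma$ and the absorption coefficient $q$ from the Neumann-to-Dirichlet map on an arbitrary open part of the boundary. In any finite-dimensional space of piecewise regular coefficients with a priori bounds, the distance between two such maps is shown to be comparable, from above and below, to an explicit distance between gauge invariants. Neither an ordering of the coefficients nor analyticity is assumed. In dimensions two and three, $\sigma$ is piecewise $C^{1,1}$ and $q$ is merely bounded and measurable. Uniqueness up to gauge holds without the finite-dimensional restriction. The main tool is a support theorem, obtained from a maximum principle for products of exponential solutions.

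**Key words.** Optical tomography, local data, uniqueness, Lipschitz stability, $\bar\partial$-equation.

**AMS subject classifications.** 35R30, 35J25, 78A46.

## 1. Introduction

This paper concerns the determination of both coefficients of
$$-\nabla\cdot(\sigma\nabla u)+qu=0\quad\text{in }\Omega\subset\mathbb R^d,\qquad d\ge2,\tag{1.1}$$
from the Neumann-to-Dirichlet map $\Lambda(p)$, $p=(\sigma,q)$, on an open set $S\subset\partial\Omega$. Equation (1.1) is the stationary diffusion model for the photon density $u$ in tissue.

For $S=\partial\Omega$, Meftahi [M, Theorem 4.3] proved
$$\|\sigma_1-\sigma_2\|_\infty+\|q_1-q_2\|_\infty\le C\|\Lambda(p_1)-\Lambda(p_2)\|_*\tag{1.2}$$
in finite-dimensional sets of piecewise analytic coefficients. His theorem requires a definiteness condition: after relabelling, $\sigma_1\le\sigma_2$ and $q_1\le q_2$. This condition cannot simply be deleted, because the substitution $u\mapsto\sqrt\sigma u$ produces different pairs with the same data [AL].

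Harrach proved uniqueness for piecewise constant $\sigma$ and piecewise analytic $q$ [H1]. For piecewise analytic pairs he identified the information carried by the data [H2]. It consists of an effective absorption and of the jumps of $\sigma$ and its normal derivative.

Without definiteness, Foschiatti [F] obtained Lipschitz stability for piecewise affine pairs in $d\ge3$, allowing also a known anisotropy and $q$ of either sign. For one coefficient, see [AV, RS] for local data and [AS] for general finite-dimensional spaces with full data. Cârstea [C] showed that uniqueness in a finite-dimensional analytic family implies Hölder stability. Random finite measurements are treated in [APSS, ASS].

Removing analyticity with local data leads to the local Calderón problem. Its linearization was solved at the zero potential in [DKSU], and for analytic backgrounds in [SjU, BLU]. For the nonlinear problem, see [IUY] in the plane and [UW] for recovery near a convex boundary in dimension three. The recent preprint [O] proves uniqueness for $C^\infty$ metrics and conductivities in $d\ge3$. Our setting requires both the nonlinear and the linearized statement, at rough backgrounds with interfaces.

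Our main result, Theorem 4.5, is the estimate
$$C^{-1}\rho(p_1,p_2)\le\|\Lambda(p_1)-\Lambda(p_2)\|_*\le C\rho(p_1,p_2),$$
where $\rho$ is the supremum distance between Harrach's invariants. It holds for all pairs in a compact subset of any finite-dimensional space of piecewise regular coefficients, and for every $S$. For $d=2,3$, no regularity is imposed on $q$.

Since the estimate is two-sided, it decides exactly when (1.2) holds. In particular, (1.2) holds if only the absorptions are ordered. It holds with no ordering if $\sigma$ is known, piecewise constant or piecewise affine. We also extend the characterization in [H2] to the same non-analytic class (Theorem 4.3).

We use Faddeev's exponential solutions [SyU, N] and their $\bar\partial$-equation [BC, NA]. The Kelvin transform and the propagation of exponential decay in the frequency variable follow [DKSU], where the function concerned is exactly holomorphic. Continuing an object that solves one equation in each of two variables is also the starting point of [O], which works in physical space. The new ingredient here is a barrier on a product of complex null cones whose concavity dominates the $\bar\partial$-error. The passage through interfaces adapts the Runge and singular solution arguments of [KV, AV].

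Section 2 fixes the setting. Section 3 proves the support theorem, and Section 4 derives uniqueness and stability. Section 5 gives two examples, and Section 6 states what remains open.

## 2. Problem formulation

Let $\Omega$ be a bounded connected Lipschitz domain, and let $S\subset\partial\Omega$ be nonempty and relatively open. For bounded $\sigma,q$ with positive infima, put
$$\mathcal B_p(u,v)=\int_\Omega(\sigma\nabla u\cdot\nabla v+quv)\,dx.$$
For $g\in L^2(S)$, let $u_p^g\in H^1(\Omega)$ solve $\mathcal B_p(u_p^g,v)=\int_Sgv$ for all $v\in H^1(\Omega)$. The operator $\Lambda(p)g=u_p^g|_S$ is compact and self-adjoint on $L^2(S)$. We denote the operator norm by $\|\cdot\|_*$.

**Definition 2.1.** A *partition* consists of finitely many disjoint connected open sets $\Omega_j\subset\Omega$, called cells, whose closures cover $\overline\Omega$. We require a compact set $Z\subset\bigcup\partial\Omega_j$ with $\mathcal H^{d-1}(Z)=0$ such that $\bigcup\partial\Omega_j$ is a smooth hypersurface near every point of
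$$\Gamma:=\Big(\bigcup\partial\Omega_j\Big)\setminus Z.$$

Edges, corners and cusps of cells are allowed. We fix a partition and put $\Gamma_S=\Gamma\cap(\Omega\cup S)$.

**Definition 2.2.** Let $\mathcal P^k$ be the Banach algebra of functions that agree on each cell with an element of $W^{k,\infty}(\mathbb R^d)$, with the quotient norm. Put
$$s=\lfloor d/2\rfloor-1.$$
A pair $(\sigma,q)\in\mathcal P^{s+2}\times\mathcal P^s$ is *admissible* if both functions have positive infima.

For $d=2,3$ we have $\mathcal P^s=L^\infty(\Omega)$. In every dimension, positive pairs that are piecewise analytic on the partition are admissible.

Derivatives of piecewise functions are taken cell by cell. On $\Gamma$, we write $h^\pm$ for the one-sided limits and $[h]=h^+-h^-$. The unit normal $\nu$ points to the minus side. On $\partial\Omega$ the minus side is the exterior, and we set $h^-=0$ for every function $h$.

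**Definition 2.3.** For an admissible pair, put
$$V=\frac{\Delta\sqrt\sigma}{\sqrt\sigma}+\frac q\sigma\quad\text{in the cells},\qquad R=\frac{[\partial_\nu\sigma]}{\sigma^++\sigma^-}\quad\text{on }\Gamma.$$
For two admissible pairs, put
$$\rho(p_1,p_2)=\|V_1-V_2\|_{L^\infty(\Omega)}+\sup_{\Gamma_S}\big|[\log\sigma_1]-[\log\sigma_2]\big|+\sup_\Gamma|R_1-R_2|.$$

We shall use two standard facts.

*Removability of $Z$.* Covering $Z$ by small balls gives cutoffs that vanish near $Z$, tend to $1$ off $Z$, and have gradients tending to zero in $L^1$. Hence $Z$ disconnects no domain and can be ignored when integrating by parts. In particular, if $h\in\mathcal P^1$ has no jumps in $\Omega$, then $h\in W^{1,\infty}(\Omega)$. If $\mathbf b\in(\mathcal P^1)^d$ and $[\mathbf b\cdot\nu]=0$ on $\Gamma\cap\Omega$, then
$$\int_\Omega(\mathbf b\cdot\nabla\phi+\phi\operatorname{div}\mathbf b)=\int_{\partial\Omega}\phi\,\mathbf b\cdot\nu,\qquad\phi\in W^{1,1}(\Omega).\tag{2.1}$$

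*Unique continuation.* A solution of (1.1) in a connected open set is zero if it vanishes on an open subset, or has zero Cauchy data on a smooth boundary piece. This is classical for Lipschitz $\sigma$ and bounded $q$. It extends to admissible pairs, because a solution vanishing on one side of $\Gamma$ also solves the equation with coefficients extended from the other side.

## 3. Local recovery of the absorption coefficient

In this section the operator is $-\Delta+V$. We construct exponential solutions, estimate their failure to be holomorphic in the frequency, build a barrier, and deduce the support theorem.

We write $B_r\subset\mathbb R^d$ and $D_r\subset\mathbb C$ for balls and discs centred at $0$. We also write $x=(x_1,x')$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The dot product is bilinear, and $\Phi$ is the standard fundamental solution of $-\Delta$. Let
$$\mathcal N=\{\zeta\in\mathbb C^d:\zeta\cdot\zeta=0\}.$$
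For $\zeta\in\mathcal N$, the vectors $a=\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$ are orthogonal and have equal length.

We call a real potential *small* if it is supported in $B_2$ and has $W^{s,\infty}$ norm at most $\varepsilon$. The number $\varepsilon>0$ will be chosen depending only on $d$.

### 3.1. Exponential solutions

**Lemma 3.1.** *For small $V$ there are solutions $u_\zeta=e^{\zeta\cdot x}m_\zeta$ of $(-\Delta+V)u=0$ in $B_{3/2}$, continuous in $\zeta\in\mathcal N$ and smooth for $\zeta\ne0$ with values in $L^2$, such that*
$$\|m_\zeta-1\|_{H^s(B_2)}\le C\varepsilon\langle\zeta\rangle^{-1}.\tag{3.1}$$
*If $d=2$, then $m_\zeta-1$ agrees on $B_1$ with a function $r$ satisfying*
$$\int\langle\xi\rangle^{1/2}|\hat r(\xi)|\,d\xi\le C\varepsilon.\tag{3.2}$$

*Proof.* For $\zeta\neq0$, let $K_\zeta$ be the inverse Fourier transform of $1/P_\zeta$, where $P_\zeta(\xi)=|\xi|^2-2i\zeta\cdot\xi$. The zero set of $P_\zeta$ is
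$$\Sigma_\zeta=\{\xi\in\mathbb R^d:\zeta+i\xi\in\mathcal N\},$$
a $(d-2)$-sphere of radius $|a|$ through $0$. We solve
$$m_\zeta+K_\zeta*(Vm_\zeta)=1\quad\text{in }B_2.\tag{3.3}$$

The fundamental solution $G_a=e^{\zeta\cdot x}K_\zeta$ depends only on $a$. For a rotation $U$ and $t>0$ we have $G_{tUe_1}(x)=t^{d-2}G_{e_1}(tU^{-1}x)$. Since $G_{e_1}-\Phi$ is harmonic, the operator in (3.3) depends smoothly on $\zeta\ne0$.

Let $|a|\ge1$. From $|P_\zeta|\ge c|a|\operatorname{dist}(\cdot,\Sigma_\zeta)$ we get $\|\widehat{\chi K_\zeta}\|_\infty\le C/|a|$ for any fixed $\chi\in C_c^\infty$. A Neumann series therefore solves (3.3) and gives (3.1). If $d\ge3$, the series also converges for $|a|\le1$, since $G_a-\Phi=O(|a|^{d-2})$ locally uniformly. We take $K_0=\Phi$.

For $d=2$, we first change $V$ outside $B_{3/2}$ to make it of conductivity type, the class used in [N]. Solve $(-\Delta+V)\psi_0=0$ in $B_2$ with boundary value $1$. Put $\psi=1+\chi(\psi_0-1)$, where $\chi\in C_c^\infty(B_2)$ equals $1$ on $B_{3/2}$. Replace $V$ throughout by $\Delta\psi/\psi=O(\varepsilon)$. Then
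$$\int V\psi=0,\qquad\psi+\Phi*(V\psi)=1.$$

For $|a|\le1$ we have $G_a=\Phi+L+O(|a|)$, where $L=\text{const}-(2\pi)^{-1}\log|a|$. On $L^2(B_2)$ define
$$A_ah=h+G_a*(Vh),\qquad A_0h=h+\Phi*(Vh),\qquad Nh=\psi\int Vh.$$
Then $N^2=0$ and $A_a=A_0(I+LN)+O(\varepsilon|a|)$. Hence $A_a^{-1}=I+O(\varepsilon\langle L\rangle)$ and $A_a\psi=1+O(\varepsilon|a|)$. It follows that
$$u_\zeta-\psi=e^{\zeta\cdot x}-1+O(\varepsilon|a|\langle L\rangle)\quad\text{in }L^2(B_2).\tag{3.4}$$
This gives (3.1), and continuity at $0$ with $u_0=\psi$. Interior $H^2$ regularity then gives (3.2) for $|a|\le1$.

For $|a|\ge1$, take $\hat r=-\widehat{Vm_\zeta}/P_\zeta$. In the plane $|P_\zeta|=|\xi|\,|\xi+2\operatorname{Im}\zeta|$, so
$$\langle\xi\rangle^{1/2}/|P_\zeta|\le C\operatorname{dist}(\xi,\Sigma_\zeta)^{-3/2}.$$
The right side is bounded in $L^1+L^2$, while $\widehat{Vm_\zeta}=O(\varepsilon)$ in $L^\infty\cap L^2$. This proves (3.2). ∎

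**Lemma 3.2.** *Let $\zeta:D_2\to\mathcal N$ be holomorphic. Where $\zeta(\lambda)\ne0$,*
$$\partial_{\bar\lambda}u_\zeta=\int_{\Sigma_\zeta}u_{\zeta+i\xi}\,d\omega_\lambda(\xi)\tag{3.5}$$
*for a complex measure $\omega_\lambda$. Denote its total variation by $E(\lambda)$, and put*
$$I=\sup_{\lambda_0\in\mathbb C}\int_{D_1}\frac{E(\lambda)}{|\lambda-\lambda_0|}\,d^2\lambda.$$

*(a) If $k\ge1$ and $k/A\le|\zeta|\le Ak$ on $D_2$, then $I\le C_A\varepsilon k^{-1/4}$.*

*(b) If $\zeta$ is a nonconstant affine map into a complex line through $0$, then $I\le C\varepsilon$.*

*Proof.* A dot denotes $\partial_\lambda$. Write $P=P_{\zeta(\lambda)}(\xi)$, so that $\dot P=-2i\dot\zeta\cdot\xi$. Since $P$ is a submersion in $\xi$ at its zeros,
$$\partial_{\bar\lambda}(1/P)=\pi\overline{\dot P}\,\delta(P),\qquad \delta(P)\,d\xi=\frac{dS}{4|a|^2}\ \text{ on }\Sigma_\zeta.$$
Differentiate (3.3). For $\xi\in\Sigma_\zeta$, the solution of (3.3) with right side $e^{i\xi\cdot x}$ is $e^{i\xi\cdot x}m_{\zeta+i\xi}$. This gives the classical formula (3.5), with
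$$E=C\int|\dot P|\,|\widehat{Vm_\zeta}|\,\delta(P)\,d\xi.\tag{3.6}$$

(a) The sphere $\Sigma_\zeta$ has measure at most $Cr^{d-2}$ in any ball of radius $r$. For $h$ supported in $B_2$, we therefore have
$$\int_{\Sigma_\zeta}\langle\xi\rangle^{2s}|\hat h|^2dS\le C\|h\|_{H^s}^2,\qquad\int_{\Sigma_\zeta}\langle\xi\rangle^{-2s}dS\le Ck.\tag{3.7}$$
The first bound follows by writing $\hat h$ as its own convolution with a fixed Schwartz function. The second uses $d-2-2s\le1$.

On $\Sigma_\zeta$ we have $|\dot P|\le Ck^2$. By (3.1) and (3.7), the term $V(m_\zeta-1)$ contributes at most $C\varepsilon k^{-1/2}$ to $E$. By Cauchy–Schwarz, the term $V$ contributes at most $Ck^{-1/2}H^{1/2}$, where
$$H(\lambda)=\int|\dot P|^2\langle\xi\rangle^{2s}|\hat V|^2\delta(P)\,d\xi\le C\varepsilon^2k^2.$$

We claim that $\int_{D_1}H\le C\varepsilon^2\log(2k)$. The frequencies $\xi$ with $\sup_{D_1}|\dot P|\le1$ contribute at most $C\varepsilon^2$, by (3.7). For any other $|\xi|\le Ck$, we have $\sup_{D_{3/2}}|P|\ge1/2$ and $\sup_{D_2}|P|\le Ck^2$. Jensen's inequality bounds the number $n(\xi)$ of zeros of $P$ in $D_1$ by $C\log(2k)$. By the area formula, these frequencies contribute at most $\int n(\xi)\langle\xi\rangle^{2s}|\hat V|^2d\xi$. This proves the claim.

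Use the pointwise bound on $H$ where $|\lambda-\lambda_0|<1/k$, and Cauchy–Schwarz elsewhere. We obtain $I\le C\varepsilon k^{-1/2}\log(2k)$, which implies (a).

(b) The integral is invariant under affine changes of parameter. It thus suffices to take $\zeta=\lambda\omega$ with $|\omega|=1$, and to integrate over all of $\mathbb C$.

For $|\lambda|\le1$, (3.6) gives $E\le C\varepsilon$ if $d\ge3$. If $d=2$, then (3.4) and $\int V\psi=0$ give $E\le C\varepsilon(1+|\log|\lambda||)$. Each annulus $2^j\le|\lambda|\le2^{j+1}$, $j\ge0$, is covered by boundedly many discs to which (a) applies with $k=2^j$. Summing over $j$ proves (b). ∎

All frequencies on the right of (3.5) have the same real part as $\zeta$. We therefore look for a barrier that depends only on real parts.

### 3.2. A barrier

Let
$$X=\{(\zeta,\eta)\in\mathcal N^2:\operatorname{Re}(\zeta+\eta)=\tau e_1\text{ for some }\tau>0\}.$$
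On $X$ put $z=\zeta+\eta$, $\mu=\zeta-\eta$ and $y=\operatorname{Re}\mu/\tau$. Then
$$a=\operatorname{Re}\zeta=\tfrac\tau2(e_1+y),\qquad b=\operatorname{Re}\eta=\tfrac\tau2(e_1-y).$$
The two null conditions are equivalent to $\mu\cdot z=0$ and $\mu\cdot\mu+z\cdot z=0$.

**Lemma 3.3 (Barrier).** *There are a continuous function $\varphi:\mathbb R^d\to[0,\infty)$ with $\varphi(y)=\log\langle y\rangle+O(1)$, and constants $c,C>0$, with the following property. Every point of $X$ with $\tau=1$ and $y=y^0$, $|y^0|\ge1/6$, is the centre of a holomorphic disc $D_2\to X$ such that:*

*(a) for some harmonic function $\ell$ on $D_2$,*
$$\tau\varphi(y)\le\ell(\lambda)-c\langle y^0\rangle^{-1/4}|\lambda|^2\quad\text{on }\overline{D_1},$$
*with equality at $0$;*

*(b) each of $\zeta(\lambda)$ and $\eta(\lambda)$ either has modulus between $c\langle y^0\rangle$ and $C\langle y^0\rangle$, or is as in Lemma 3.2(b). The second case occurs only if $|y^0|\le2$.*

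*Proof.* For (a), it suffices to find discs of a uniform radius on which $\tau\varphi(y)$ is a harmonic function plus $\kappa h$, where
$$\kappa\ge c\langle y^0\rangle^{-1/4},\qquad\Delta h(0)\le-c,\qquad\|h\|_{C^3}\le C.$$
Taylor's formula and a fixed rescaling of $\lambda$ then give (a). Property (b) will be evident from the constructions. At the centre of any disc,
$$\Delta_\lambda(\tau\varphi(y))=D^2\varphi(y^0)(w,\bar w),\qquad w=\dot\mu-\dot z_1y^0.\tag{3.8}$$

We start from
$$\varphi_0(y)=\log|y|-|y|^{-1/4}-\chi(y)|y'|^2.$$
Here $\chi=1$ near $\pm e_1$, $\chi$ is supported within a small distance $\delta$ of these points, and $|\nabla\chi|\le C/\delta$. The last term has gradient $O(\delta)$, so $\varphi_0$ has no critical points. Its Hessian at $\pm e_1$ has eigenvalues $-21/16$ and $-3/4$.

*Step 1: $|y^0|\ge R$ and $|\operatorname{Im}z^0|\ge M$.* The constants $M$ and then $R$ will be taken large. On $D_{1/4}$ put
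$$z=z^0+\lambda e_1,\qquad r=\Big(\frac{z\cdot z}{z^0\cdot z^0}\Big)^{1/2},\qquad A=r\,Q_{z^0+z/r}\,Q_{z^0},$$
where $Q_v=I-2vv^T/(v\cdot v)$. The matrix $A(\lambda)$ is holomorphic and preserves $\mathcal N$. It satisfies $A(0)=I$, $Az^0=z$ and $A=I+O(1/M)$.

On the disc $(A\zeta^0,A\eta^0)$ we have $\tau=1+\operatorname{Re}\lambda$ and, in $C^3$,
$$\tau\varphi_0(y)=\tau\log|y^0|-\tau\log\tau+O(M^{-1}+R^{-1/4}).$$
The first term is harmonic. The second has Laplacian $-1$ at $0$. We now fix $M$.

*Step 2: $|y^0|\ge R$ and $|\operatorname{Im}z^0|\le M$.* Keep $z'$ fixed and seek $\mu=(1+\lambda)|\mu^0|\omega$. The constraints become
$$\omega\cdot z=0,\qquad\omega\cdot\omega+t\,z\cdot z=0,\qquad t=|\mu^0|^{-2}(1+\lambda)^{-2}.$$
At $t=0$, the differentials in $(\omega,z_1)$ are $(z,\omega_1)$ and $(2\omega,0)$. They are independent when $|\omega|=1$, because dependence would force $z_1=0$.

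By compactness and the implicit function theorem, for large $R$ there is a solution through the given point that is holomorphic in $t$ on a fixed disc, with uniform bounds. Thus $\omega$ and $z_1$ vary by $O(|y^0|^{-2})$ for $\lambda\in D_{1/4}$. Since $2|\operatorname{Re}\mu|^2=|\mu|^2-\operatorname{Re}(z\cdot z)$, we get
$$|y|=|1+\lambda|\,|y^0|\,(1+O(|y^0|^{-2})).$$
Hence, in $C^3$,
$$\tau\varphi_0(y)=\tau\log|y^0|+\log|1+\lambda|-|y^0|^{-1/4}|1+\lambda|^{-1/4}+O(|y^0|^{-2}).$$
The first two terms are harmonic, and $\Delta|1+\lambda|^{-1/4}=1/16$ at $0$. We now fix $R$. In Steps 1 and 2 the discs stay in $|y|\ge|y^0|/2$.

*Step 3: $y^0$ near $\pm e_1$.* By symmetry, let $y^0$ be near $-e_1$, so that $\zeta^0$ is small. Choose a unit null vector $\omega$ with $\zeta^0\in\mathbb C\omega$, and set
$$\zeta=\zeta^0+\lambda\omega,\qquad\eta'=(\eta^0)'-\lambda\omega',\qquad\eta_1=(-\eta'\cdot\eta')^{1/2}.$$
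This is defined on a fixed disc because $\operatorname{Re}\eta_1^0$ is close to $1$. Here $w=2(\omega-\dot z_1a)$. On sufficiently small fixed neighbourhoods of $\pm e_1$, we have $|w|\ge1$ and $D^2\varphi_0\le-c$.

*Step 4: the remaining points.* Here $a,b\ne0$. A tangent vector to $X\cap\{z'=\text{const}\}$ has the form $(ta+w/2,\,tb-w/2)$, where
$$2t|a|^2+w\cdot\zeta=0,\qquad2t|b|^2-w\cdot\eta=0.$$
Eliminating $t$ leaves the single condition $w\cdot n=0$, with $n=\zeta/|a|^2+\eta/|b|^2$. Since $a+b\neq0$, we have $\operatorname{Re}n\ne0$. These level sets are therefore complex manifolds near the points considered.

We claim that some such $w$ has $w\cdot\nabla\varphi_0\ne0$. Otherwise $n$ is a complex multiple of the real vector $\nabla\varphi_0$, hence of $\operatorname{Re}n$. The identity $(\zeta/|a|^2-\eta/|b|^2)\cdot n=0$ then gives $|a|=|b|$. Consequently $y_1^0=0$ and $\nabla\varphi_0$ is parallel to $a+b=e_1$. This is impossible, because $\nabla\varphi_0$ is radial on $\{y_1=0\}$.

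*Step 5: choice of $\varphi$.* Put $\varphi=\Theta\circ\varphi_0$ on $|y|\ge1/8$, and extend it by a constant inside. Choose $\Theta$ smooth and concave with $\Theta'>0$, such that $\varphi\ge0$ and $\Theta'\circ\varphi_0=1$ for $|y|\ge R+1$. We also make $-\Theta''/\Theta'$ large on the values of $\varphi_0$ for $1/8\le|y|\le R$. Then
$$D^2\varphi(w,\bar w)=\Theta'D^2\varphi_0(w,\bar w)+\Theta''|w\cdot\nabla\varphi_0|^2.$$
By compactness, (3.8) is negative for some tangent vector at each point of Step 4. It remains negative for the discs of Steps 1–3.

For $|y^0|\ge2R+2$, use the discs of Steps 1 and 2, on which $\varphi-\varphi_0$ is constant. Near $\pm e_1$, use Step 3. The other centres form a compact set on which $\zeta,\eta\neq0$. There the implicit function theorem and a finite covering give discs with uniform bounds. ∎

### 3.3. The support theorem

**Theorem 3.4.** *Let $V_1,V_2$ be small, and let $f\in L^\infty$ be supported in $\overline{B_1}$. Suppose that*
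$$\Big|\int fW_1W_2\Big|\le C_0\big(\|W_1\|_{L^2(B_{1/2})}\|W_2\|_{L^2(B_1)}+\|W_1\|_{L^2(B_1)}\|W_2\|_{L^2(B_{1/2})}\big)\tag{3.9}$$
*for all solutions of $(-\Delta+V_j)W_j=0$ in $B_{3/2}$. Then $f=0$ for $|x|>23/24$.*

*Proof.* On $X$ define
$$F(\zeta,\eta)=e^{-z_1}\int f\,u_{1,\zeta}\,u_{2,\eta}\,dx.$$
By (3.1), $F$ is bounded. If $|y|\le1/6$, then $|a|,|b|\le7\tau/12$, and (3.9) gives $|F|\le Ce^{-\tau/8}$. After multiplying $f$ by a constant, both bounds hold with constant $1$.

*Step 1: propagation of the decay.* For $T\ge1$ and $\delta>0$, let
$$\Psi=-\frac{\tau-T}{8}+\frac{\tau\varphi(y)}{4T}+\delta\tau\log(1+\tau).$$
We claim that $|F|\le e^\Psi$ when $\delta$ is small, depending on $T$.

The inequality holds if $\tau\le T$, if $|y|\le1/6$, if $\varphi(y)\ge T/2$, or if $\tau$ is large. If it fails, then $|F|e^{-\Psi}$ attains a maximum $M>1$ at a point with
$$\tau_0>T,\qquad|y^0|>1/6,\qquad\varphi(y^0)<T/2.$$
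In particular, $y^0$ is bounded independently of $\delta$.

Take the disc of Lemma 3.3, dilated by $\tau_0$, through this point. Since $\tau$ is positive and harmonic on $D_2$, the function $\tau\log(1+\tau)$ exceeds its tangent at $\tau_0$ by at most $C\tau_0|\lambda|^2$ on $\overline{D_1}$. For small $\delta$ there is therefore a holomorphic $h$ with
$$\Psi\le\operatorname{Re}h-\kappa|\lambda|^2,\qquad\Psi(0)=\operatorname{Re}h(0),\qquad\kappa=\tfrac c8\langle y^0\rangle^{-1/4}.$$

The function $G=Fe^{-h}$ satisfies $|G(0)|=M$, and $|G|\le Me^{-\kappa}$ on $\partial D_1$. The frequency shifts in (3.5) preserve $X$, $\tau$ and $y$. Hence $|\partial_{\bar\lambda}G|\le M(E_1+E_2)$, where $E_1,E_2$ belong to the two factors. The Cauchy–Pompeiu formula, Lemma 3.2 and Lemma 3.3(b) give
$$1\le e^{-\kappa}+\frac1\pi\int_{D_1}\frac{E_1+E_2}{|\lambda|}\,d^2\lambda\le e^{-\kappa}+C\varepsilon\langle y^0\rangle^{-1/4}.$$
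A point where $\zeta$ or $\eta$ vanishes is removable in this formula, since $G$ is continuous. The constants $c,C$ depend only on $d$, so the inequality is false for small $\varepsilon$. This proves the claim.

Letting $\delta\to0$ and then choosing $T=\tau/2$, we obtain
$$|F|\le Ce^{-\tau/16}\langle y\rangle^{1/2}\qquad(\tau\ge2).\tag{3.10}$$

*Step 2: recovery of $f$.* Put $f_\tau=e^{\tau(x_1-1)}f$ and $z=\tau e_1+i\theta$.

Let $d\ge3$, and fix $\theta$. For large $\tau$, choose bounded vectors $n_1,n_2$ that are orthonormal and orthogonal to $z$ for the bilinear product. The vectors
$$\mu=(-z\cdot z)^{1/2}(n_1\cosh t+in_2\sinh t),\qquad t\ge0,$$
give points of $X$. Choose $t$ with $|\mu|=e^{\tau/24}$. Then (3.1) and (3.10) give $\hat f_\tau(-\theta)=O(e^{-\tau/24})$.

Let $d=2$. Decompose $z$ along $(1,i)$ and $(1,-i)$. This gives a point of $X$ with $|y|\le\langle\theta\rangle$. Put $N_\tau=\sup_\theta\langle\theta\rangle^{-1/2}|\hat f_\tau(\theta)|$. The product $m_{1,\zeta}m_{2,\eta}$ equals $1+r$ on $B_1$, with $r$ satisfying (3.2). Thus (3.10) implies
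$$N_\tau\le Ce^{-\tau/16}+C\varepsilon N_\tau,$$
and the last term can be absorbed.

In both cases, for each $\theta'$, the Laplace transform of $x_1\mapsto\int fe^{i\theta'\cdot x'}dx'$ is $O(e^{23\tau/24})$ as $\tau\to+\infty$. By the Phragmén–Lindelöf and Paley–Wiener theorems, this function vanishes for $x_1>23/24$. Hence so does $f$. The hypotheses are invariant under rotations, which finishes the proof. ∎

## 4. Simultaneous recovery of diffusion and absorption

### 4.1. Propagation through the partition and uniqueness

Fix admissible pairs $p_1,p_2$. To a quadruple
$$Q=(\alpha,\beta,\mathbf b,c)\in\mathcal P^1\times\mathcal P^1\times(\mathcal P^1)^d\times L^\infty$$
we associate the bounded form on $H^1\times H^1$
$$T_Q(u,v)=\mathcal B_1(u,\alpha v)+\mathcal B_2(\beta u,v)+\int_\Omega\big(\mathbf b\cdot\nabla(uv)+cuv\big),$$
with derivatives taken cell by cell. The next proposition serves for both the nonlinear and the linearized problem.

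**Proposition 4.1.** *Suppose that $[\alpha][\beta]\ge0$ on $\Gamma_S$, and that $T_Q(u_1^g,u_2^{\tilde g})=0$ for all $g,\tilde g\in L^2(S)$. Then*
$$[\alpha]=[\beta]=0\text{ on }\Gamma_S,\qquad[\mathbf b\cdot\nu]=0\text{ on }\Gamma,\qquad c=\operatorname{div}\mathbf b.$$

*Proof. Step 1: an exterior cell.* Take a small ball $B$ about any point of $\Gamma\cap S$. Put $\tilde\Omega=\Omega\cup B$ and add the cell $\Omega_0=B\setminus\overline\Omega$. On $\Omega_0$, set $\sigma_j=q_j=1$ and $Q=0$. Denote the extended forms by $\tilde{\mathcal B}_j$. Let $v_j^F$ be the solution in $\tilde\Omega$ with source $F$ and zero Neumann data.

If $\phi\in H^1(\Omega)$ is $\mathcal B_j$-orthogonal to all $u_j^g$, then $\phi|_S=0$. Extending $\phi$ by zero shows that it is also orthogonal to $v_j^F|_\Omega$ for $F\in C_c^\infty(\Omega_0)$. Thus $v_j^F|_\Omega$ is a limit of solutions $u_j^g$, and
$$T_Q(v_1^F,v_2^G)=0,\qquad F,G\in C_c^\infty(\Omega_0).\tag{4.1}$$

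Call a point of $\tilde\Omega\setminus Z$ *clean* if $[\alpha]$, $[\beta]$, $[\mathbf b\cdot\nu]$ and $c-\operatorname{div}\mathbf b$ vanish near it. Let $\mathcal E$ be the component of the clean set that contains $\Omega_0$. Suppose that $\mathcal E\ne\tilde\Omega\setminus Z$. There are two cases.

(A) Some cell meets $\mathcal E$ without being contained in it. Then there are a ball $O\subset\mathcal E$ with closure in that cell, and a point $x_0\in\partial O\setminus\mathcal E$.

(B) Otherwise, by connectedness, there is $x_0\in(\Gamma\cap\tilde\Omega)\setminus\mathcal E$ with one adjacent side in $\mathcal E$. Let $O$ be the part of a small ball about $x_0$ on that side.

In Steps 2–5 we show that $x_0$ is clean, which is a contradiction.

*Step 2: moving the sources to $O$.* Call $(\alpha_0,\beta_0,\mathbf b_0,\operatorname{div}\mathbf b_0)$ *trivial* if it has compact support in $\tilde\Omega\setminus Z$ and $[\alpha_0]=[\beta_0]=[\mathbf b_0\cdot\nu]=0$. Its form vanishes on pairs that solve the homogeneous equations near its support. Subtracting it from $Q$ changes neither the jumps in the statement nor the clean set.

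Extend $\alpha,\beta,\mathbf b$ as Lipschitz functions from the cell containing $O$, and multiply them by a cutoff equal to $1$ near $\overline O$. Subtracting the resulting trivial quadruple makes $Q=0$ on $O$. Choose a ball $O_0\Subset\Omega_0$ away from the support of this cutoff, and join $O_0$ to $O$ by a path in $\mathcal E$. Now subtract
$$(\chi\alpha,\ \chi\beta,\ \chi\mathbf b,\ \operatorname{div}(\chi\mathbf b)),\tag{4.2}$$
where $\chi\in C_c^\infty(\mathcal E)$ equals $1$ near the path. Then $Q$ vanishes on a connected open set $\mathcal E'\supset O\cup O_0$. Both subtracted quadruples vanish near $\overline{O_0}$, so (4.1) persists for sources in $O_0$.

Put
$$\mathcal S_j=\{u\in H^1(\tilde\Omega):\tilde{\mathcal B}_j(u,\phi)=0\text{ for all }\phi\in H^1(\tilde\Omega)\text{ with }\phi|_O=0\}.$$
For $G\in C_c^\infty(O_0)$, write $T_Q(\cdot,v_2^G)=\tilde{\mathcal B}_1(\cdot,\phi)$. The function $\phi$ solves the first equation in $\mathcal E'$, and it vanishes on $O_0$ by (4.1). By unique continuation it vanishes on $O$. Hence $T_Q(u,v_2^G)=0$ for $u\in\mathcal S_1$. Repeating the argument in the second variable gives
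$$T_Q=0\quad\text{on }\mathcal S_1\times\mathcal S_2.\tag{4.3}$$
This identity is unaffected by subtracting further trivial quadruples that vanish on $O$.

*Step 3: local solutions.* Near $x_0$, the complement of $\overline O$ lies in one cell. Extend $\sigma_j,q_j$ from that cell, and let $V_j\in W^{s,\infty}$ be the corresponding effective absorption. Let $U\in H^2$ be supported near $x_0$. The Liouville substitution shows that $\mathcal S_j$ contains
$$\frac U{\sqrt{\sigma_j}}+r_j,\qquad\|r_j\|_{H^1}\le C\|(-\Delta+V_j)U\|_{L^2(\tilde\Omega\setminus O)}.\tag{4.4}$$
Indeed, take $r_j=v_j^F$ with $F=-\mathbf 1_{\tilde\Omega\setminus O}\sqrt{\sigma_j}\,(-\Delta+V_j)U$.

*Step 4: the jumps in case (B).* Let $n$ be the unit normal at $x_0$ pointing into $O$, and let $H=\partial_n^2\Phi(\cdot-n)$. Apply (4.4), for both $j$, to
$$U(x)=\chi(x)H((x-x_0)/t),$$
smoothed near its pole in $O$. Here $\chi$ is a fixed cutoff equal to $1$ near $x_0$.

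Outside $O$, we have $\|U\|_{L^2}=O(t^{d/2})$ and $\|\nabla U\|_{L^2}=O(t^{d/2-1})$. Moreover $\|U\|_{L^2(\Gamma)}=O(t^{(d-1)/2})$ and $\|r_j\|_{H^1}=O(t^{d/2})$. Multiplying (4.3) by $t^{2-d}$ and letting $t\to0$ gives
$$\frac{\alpha\sigma_1+\beta\sigma_2}{\sqrt{\sigma_1\sigma_2}}(x_0)\int_{x\cdot n<0}|\nabla H|^2=0,$$
with limits taken from outside $O$. Since $Q=0$ on $O$, these limits satisfy $\alpha\beta=[\alpha][\beta]\ge0$. Hence both vanish. The same argument applies at nearby points of $\Gamma$.

Subtracting $(\chi\alpha,\chi\beta,0,0)$, we may now assume that $\alpha=\beta=0$ near $x_0$. Repeat the construction with a smaller cutoff. Integrate by parts in the $\mathbf b$-terms that contain $U$, and multiply by $t^{1-d}$. The limit is
$$\frac{\mathbf b\cdot n}{\sqrt{\sigma_1\sigma_2}}(x_0)\int_{x\cdot n=0}H^2=0.$$
This again applies at nearby points, so $[\mathbf b\cdot\nu]=0$ near $x_0$.

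*Step 5: the zeroth-order term.* In both cases there are now no jumps near $x_0$. Subtracting (4.2) with a cutoff near $x_0$, we may assume that $Q=(0,0,0,c)$ there.

Choose a ball $B(x_*,t)\subset O$ with $x_0$ on its boundary, and put $\iota(x)=x_*+tx/|x|^2$. If $t$ is small enough, the functions $t^2|x|^{-4}V_j(\iota(x))$ on $1/4\le|x|\le3/2$ extend to small potentials $V_j^*$. Fix such a $t$.

Let $W_j$ solve $(-\Delta+V_j^*)W_j=0$ in $B_{3/2}$. Apply (4.4) to the truncated Kelvin transforms
$$U_j(x_*+tx)=\chi(x)|x|^{2-d}W_j(x/|x|^2),$$
where $\chi$ is supported in $2/3<|x|<4$ and equals $1$ on $3/4\le|x|\le3$. Outside $O$, the residual in (4.4) is supported in $3\le|x|\le4$. Caccioppoli's inequality therefore gives $\|r_j\|_{H^1}\le C\|W_j\|_{L^2(B_{1/2})}$.

Expand (4.3). Only the coefficient $c$ enters the terms containing $U_1$ or $U_2$, and $c=0$ on $O$. We obtain (3.9) for
$$f(x)=|x|^{-4}\chi^2(x/|x|^2)\,\frac c{\sqrt{\sigma_1\sigma_2}}(\iota(x)),$$
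which is supported in $\overline{B_1}$. By Theorem 3.4, $c=0$ in $B(x_*,24t/23)$. So $x_0$ is clean.

*Step 6: the inaccessible boundary.* The ball in Step 1 was arbitrary. It only remains to prove that $\mathbf b\cdot\nu=0$ on $\Gamma\cap(\partial\Omega\setminus S)$. Since $\alpha,\beta\in W^{1,\infty}(\Omega)$ vanish on $S$, formula (2.1) reduces the hypothesis to
$$\int_{\partial\Omega}(\mathbf b\cdot\nu)\,u_1^gu_2^{\tilde g}=0.$$
Fix $\tilde g\ne0$. The solution of the first equation with flux $(\mathbf b\cdot\nu)u_2^{\tilde g}$ then has zero Cauchy data on $S$. Hence this flux is zero. If $\mathbf b\cdot\nu\ne0$ on a smooth boundary piece, then $u_2^{\tilde g}$ has zero Cauchy data there. This contradicts $\tilde g\ne0$. ∎

To express the difference of the data in this form, let $\mathcal X=\mathcal P^1\times(\mathcal P^1)^d\times L^\infty$ and define
$$J(h,\mathbf b,c)=\big([h]|_{\Gamma_S},\ [\mathbf b\cdot\nu]|_\Gamma,\ c-\operatorname{div}\mathbf b\big).$$
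With supremum norms on the target, $J$ induces a bounded injective map on the Banach space $\mathcal Y=\mathcal X/\ker J$. Put $w=\sqrt{\sigma_2/\sigma_1}$, and let $\Xi(p_1,p_2)\in\mathcal Y$ be the class of
$$(\log w,\ \sigma_1\nabla w,\ wq_1-q_2/w).\tag{4.5}$$

**Lemma 4.2.** *(a) $\|J\Xi(p_1,p_2)\|\asymp\rho(p_1,p_2)$, uniformly on compact sets of admissible pairs.*

*(b) For every representative $(h,\mathbf b,c)$ of $\Xi(p_1,p_2)$,*
$$\langle(\Lambda(p_2)-\Lambda(p_1))g,\tilde g\rangle=T_Q(u_1^g,u_2^{\tilde g}),\qquad Q=\Big(w(e^{-h}-1),\ \frac{1-e^h}{w},\ \mathbf b,\ c\Big).\tag{4.6}$$

*Proof.* (a) For the triple (4.5), we have $2\mathbf b=w^{-1}\nabla\sigma_2-w\nabla\sigma_1$. A direct computation gives
$$c-\operatorname{div}\mathbf b=\sqrt{\sigma_1\sigma_2}\,(V_1-V_2),$$
$$2[\mathbf b\cdot\nu]=w^+(\sigma_1^++\sigma_1^-)(R_2-R_1)+O(|[\log w]|).$$
The error term is absent on $\partial\Omega$. This proves (a).

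(b) The function $\tilde w=we^{-h}$ belongs to $W^{1,\infty}(\Omega)$ and equals $1$ on $S$. The left side of (4.6) is therefore
$$\mathcal B_1(u_1^g,\tilde wu_2^{\tilde g})-\mathcal B_2(u_1^g/\tilde w,u_2^{\tilde g}).$$
On the other hand, expansion in each cell gives
$$\mathcal B_1(u,wv)-\mathcal B_2(u/w,v)=\int\big(\sigma_1\nabla w\cdot\nabla(uv)+(wq_1-q_2/w)uv\big).$$
By (2.1), the last integral equals $\int(\mathbf b\cdot\nabla(uv)+cuv)$. Combining these formulas proves (4.6). ∎

**Theorem 4.3 (Global uniqueness).** *For any admissible pairs, $\Lambda(p_1)=\Lambda(p_2)$ if and only if $\rho(p_1,p_2)=0$.*

*Proof.* If $\rho=0$, use the zero representative in (4.6). Conversely, suppose the maps agree, and use the representative (4.5). Then $\alpha=1-w$ and $\beta=w^{-1}-1$. Both are decreasing functions of $w$ that vanish at $w=1$, so $[\alpha][\beta]\ge0$. Proposition 4.1 gives $J\Xi=0$. ∎

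### 4.2. Lipschitz stability

The usual compactness proof of Lipschitz stability needs an injective derivative. Here the derivative may have a kernel, whose dimension varies from point to point. We use the following lemma instead. Finite generation of analytic ideals is used for a related purpose in [C].

**Lemma 4.4.** *Let $\Xi$ be a real-analytic map from an open subset of $\mathbb R^n$ to a Banach space, and let $K$ be a compact subset of its domain. Then*
$$\{\Xi(x)/\|\Xi(x)\|:x\in K,\ \Xi(x)\ne0\}$$
*is relatively compact.*

*Proof.* Let $x_k\to x_0$ with $\Xi(x_k)\neq0$, and complexify near $x_0$. The ring of holomorphic germs at $x_0$ is Noetherian. Hence the ideal generated by the germs $l\circ\Xi$, with $l$ in the dual space, has finitely many generators $\phi_j=l_j\circ\Xi$.

For large $N$, consider the functionals $l$ for which
$$l\circ\Xi=\sum_jh_j\phi_j,\qquad|h_j|\le N,$$
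with $h_j$ holomorphic on the ball of radius $1/N$ about $x_0$. These sets are convex and symmetric, are closed by Montel's theorem, and cover the dual space. By Baire's theorem, one of them contains a ball about $0$.

Thus all $\|l\|\le1$ admit such representations on one fixed neighbourhood, with uniformly bounded $h_j$. By Cauchy's estimates, the $h_j$ are uniformly Lipschitz near $x_0$. In particular $\|\Xi\|\asymp|\phi|$ there.

Pass to a subsequence along which $\phi(x_k)/|\phi(x_k)|$ converges. Then $l(\Xi(x_k))/|\phi(x_k)|$ is Cauchy, uniformly for $\|l\|\le1$. So $\Xi(x_k)/|\phi(x_k)|$ converges in norm to a nonzero vector. ∎

We can now prove the main result.

**Theorem 4.5 (Two-sided Lipschitz stability).** *Let $\mathcal G\subset\mathcal P^{s+2}\times\mathcal P^s$ be a finite-dimensional subspace, and let $\mathcal K\subset\mathcal G$ be a compact set of admissible pairs. For instance, $\mathcal K$ may be defined by bounds $0<c_1\le\sigma\le c_2$ and $0<c_3\le q\le c_4$. There is $C>0$ such that*
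$$C^{-1}\rho(p_1,p_2)\le\|\Lambda(p_1)-\Lambda(p_2)\|_*\le C\rho(p_1,p_2)\qquad\text{for all }p_1,p_2\in\mathcal K.$$

*Proof.* The logarithm, on elements with positive infimum, and the exponential are analytic in the Banach algebra $\mathcal P^2$. Hence $\Xi$ is analytic near $\mathcal K\times\mathcal K$. By Lemma 4.4, the injective map $J$ is bounded below on the values of $\Xi$. Lemma 4.2(a) then gives
$$\|\Xi\|_{\mathcal Y}\asymp\|J\Xi\|\asymp\rho.$$
The upper bound follows from (4.6), applied to a representative of norm at most $2\|\Xi\|$.

Suppose that the lower bound fails. Then there are pairs $p_{j,n}\to p_j$ with $t_n=\|\Xi(p_{1,n},p_{2,n})\|>0$ and
$$\|\Lambda(p_{1,n})-\Lambda(p_{2,n})\|_*=o(t_n).$$
Thus $\Lambda(p_1)=\Lambda(p_2)$. By Theorem 4.3, $t_n\to0$, and $w=\sqrt{\sigma_2/\sigma_1}$ has no jumps in $\Omega$.

By Lemma 4.4, a subsequence of $\Xi(p_{1,n},p_{2,n})/t_n$ converges to a unit vector of $\mathcal Y$. Let $(h,\mathbf b,c)$ represent this vector. Choose representatives $(h_n,\mathbf b_n,c_n)$ of $\Xi(p_{1,n},p_{2,n})$ such that $(h_n,\mathbf b_n,c_n)/t_n\to(h,\mathbf b,c)$ in $\mathcal X$. Dividing (4.6) by $t_n$ and passing to the limit gives
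$$T_Q(u_1^g,u_2^{\tilde g})=0\quad\text{for all }g,\tilde g,\qquad Q=(-wh,\ -h/w,\ \mathbf b,\ c).$$
Here $[\alpha][\beta]=[h]^2\ge0$. Proposition 4.1 gives $J(h,\mathbf b,c)=0$. This is impossible for a representative of a unit vector. ∎

It follows that (1.2) holds on a set of pairs in $\mathcal K\times\mathcal K$ exactly when its left side is bounded by $C\rho$ there. We record two cases.

**Corollary 4.6.** *In the setting of Theorem 4.5, estimate (1.2) holds:*

*(a) for all $p_1,p_2\in\mathcal K$, if all differences of diffusion coefficients in $\mathcal K$ are harmonic in each cell. This includes known, piecewise constant and piecewise affine $\sigma$;*

*(b) for all $p_1,p_2\in\mathcal K$ with $q_1\le q_2$, with no condition on $\sigma_1-\sigma_2$.*

*Proof.* (a) The invariants determine the Cauchy data of $\sigma$ on $\Gamma\cap S$. At an interface, they determine the Cauchy data on one side from those on the other. Both dependences are Lipschitz on $\mathcal K$.

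The supremum of the Cauchy data on a smooth piece of the boundary of a cell is a norm on the finite-dimensional space spanned by the harmonic differences in that cell. Every cell is reached from $S$ through finitely many smooth interface pieces. Induction gives $\|\sigma_1-\sigma_2\|_{\mathcal P^2}\le C\rho$. The estimate for $q$ follows from $q=\sigma V-\sqrt\sigma\,\Delta\sqrt\sigma$.

(b) Otherwise there are pairs $p_{j,n}\to p_j$ with $q_{1,n}\le q_{2,n}$ and $\rho(p_{1,n},p_{2,n})=o(t_n)$, where $t_n=\|p_{2,n}-p_{1,n}\|_\infty$. We may assume that $(p_{2,n}-p_{1,n})/t_n\to(\dot\sigma,\dot q)\ne0$, with $\dot q\ge0$. Then
$$\frac{w_n-1}{t_n}\to h:=\frac{\dot\sigma}{\sigma_1(1+w)}\quad\text{in }\mathcal P^2.$$
Since $J\Xi(p_{1,n},p_{2,n})/t_n\to0$, the function $h$ belongs to $H^1(\Omega)$, vanishes on $S$, and solves
$$-\nabla\cdot(\sigma_1\nabla h)+q_1(1+w^{-1})h=\dot q/w$$
with zero Neumann data.

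Let $\psi$ solve the corresponding homogeneous equation with flux $\mathbf 1_S$. By the maximum principle, $\psi>0$ in $\Omega$. Green's formula gives $\int_\Omega\psi\dot q/w=\int_Sh=0$. Hence $\dot q=0$, then $h=0$, and finally $\dot\sigma=0$. This is a contradiction. ∎

### 4.3. Finitely many measurements

The count $2m+1$ below appears in [APSS] for uniqueness, and in [ASS] for Lipschitz stability when the forward map and its derivative are injective. Neither injectivity is needed here.

**Corollary 4.7.** *In the setting of Theorem 4.5, let $m=\dim\mathcal G$. Let $L_n$ be the span of the first $n$ elements of an orthonormal basis of $L^2(S)$. For large $n$ and almost every $(g_0,\dots,g_{2m})\in L_n^{2m+1}$, there is $C>0$ such that*
$$\rho(p_1,p_2)\le C\max_{0\le i\le2m}\big|\langle(\Lambda(p_1)-\Lambda(p_2))g_i,g_i\rangle\big|\qquad\text{for all }p_1,p_2\in\mathcal K.$$

*Proof.* Enlarge $\mathcal K$ to a finite union of closed Euclidean balls of admissible pairs. The map $\Lambda$ is analytic with values in the compact operators. By Lemma 4.4, for large $n$ the compression $A(p_1,p_2)$ of $\Lambda(p_1)-\Lambda(p_2)$ to $L_n$ retains at least half of its norm, uniformly on $\mathcal K\times\mathcal K$.

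The nonzero matrices $A/\|A\|$ form a globally subanalytic set of dimension at most $2m$. So does its closure $\mathcal T$, since neither images nor closures increase dimension in this class [DM]. For each $A\in\mathcal T$, the quadric $\langle Ag,g\rangle=0$ has codimension at least one. Therefore the tuples lying on the quadric of some $A\in\mathcal T$ form a set of dimension at most
$$2m+(2m+1)(n-1)<(2m+1)n.$$
For every other tuple, $\max_i|\langle Ag_i,g_i\rangle|$ has a positive minimum on the compact set $\mathcal T$. Theorem 4.5 completes the proof. ∎

## 5. Examples

Let $\Omega$ be the unit ball, regarded as a single cell, and let $\phi=(1-|x|^2)^2$. Both $\phi$ and $\nabla\phi$ vanish on $\partial\Omega$.

### 5.1. Example 1: the gauge cannot be ignored

This is the mechanism of [AL]. For small $t>0$, put $w=1+t\phi$. The polynomial pairs
$$(1,1)\qquad\text{and}\qquad(w^2,\ w^2-w\Delta w)$$
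are distinct and have $\rho=0$. Thus (1.2) fails for general unordered pairs, even with full data.

### 5.2. Example 2: uniqueness does not imply Lipschitz stability

For $0\le t\le t_0$, with $t_0$ small, consider the segment
$$p_t=\big(1+t\phi,\ 1+t(\phi-\tfrac12\Delta\phi)\big).$$
The boundary invariants do not depend on $t$, and
$$V_t=1-\frac{t^2|\nabla\phi|^2}{4(1+t\phi)^2}.$$
Hence $t\mapsto\Lambda(p_t)$ is injective. However, Theorem 4.5 gives
$$\|\Lambda(p_t)-\Lambda(p_0)\|_*\asymp t^2,\qquad\text{while}\qquad\|p_t-p_0\|_\infty\asymp t.$$
So (1.2) can fail on a convex polynomial family on which uniqueness holds.

## 6. Conclusion

On finite-dimensional families of admissible coefficients, the local Neumann-to-Dirichlet map is bi-Lipschitz equivalent to the effective absorption together with the interface and boundary invariants. This requires neither definiteness nor analyticity, and $2m+1$ scalar measurements suffice for an $m$-dimensional family.

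Three limitations remain. The constants come from compactness and are not explicit. The partition is fixed and common to both pairs, and its singular set must have zero surface measure, which is not stipulated in [M]. Finally, for $d\ge4$, Lemma 3.2 uses $\lfloor d/2\rfloor-1$ piecewise derivatives of the effective absorption. We have not proved the result for merely bounded $q$ in those dimensions.
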